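\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ov}{\overline}

\begin{document}

\title{Sharp lower bounds for the dimension of univoque bases in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a positive integer $M$, and let $\U$ be the set of bases $q\in(1,M+1]$ in which $1$ has only one expansion with digits in $\{0,\ldots,M\}$. Kong, Li, L\"u and de Vries proved that $q\in\U$ if and only if $\dim_H\U\cap(q,r)>0$ for all $r\in(q,M+1]$. We replace positivity by the bound
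\[
\dim_H\U\cap(q,r)\ge\frac{\log(2+\sqrt5)}{\log\big(r^4/(r-q)\big)},
\]
which is optimal at every small scale, up to a bounded term in the denominator. We also find all values of $\liminf_{\de\to0}\log(1/\de)\dim_H\U\cap(q,q+\de)$. They are $0$, $\f$ and the numbers $(j+1)\log\varphi_j$, where $\varphi_j$ runs over the multinacci numbers. For intervals to the left of $q$ the set of values is $[0,\log2]\cup\{\f\}$ instead. The same results hold, suitably normalized, for differences of univoque sets.
\end{abstract}

\keywords{univoque bases, univoque sets, Hausdorff dimension, renormalization}
\subjclass{11A63, 37B10, 28A78}
\maketitle

\section{Introduction}

Fix a positive integer $M$ and let $q\in(1,M+1]$. A sequence $(x_i)$ with digits in $\{0,\ldots,M\}$ is a \emph{$q$-expansion} of the number
\[
\pi_q((x_i)):=\sum_{i=1}^\f x_iq^{-i}.
\]
We write $\U_q$ for the set of numbers with exactly one $q$-expansion, and $\U_q'$ for the set of their expansions. The sets $\U_q'$ increase with $q$. Their growth is governed by the set $\U:=\{q:1\in\U_q\}$ of \emph{univoque bases} (see \cite{EJK,dVK}). Its least element is the Komornik--Loreti constant $q'$ \cite{KL02}, and its closure is a Cantor set \cite{KL07,dVKL}. In the decomposition into connected components
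\[
(1,M+1]\setminus\ov\U=(1,q')\cup\bigcup(q_0,q_0^*),
\]
the points $q_0$ make up $\ov\U\setminus\U$. We denote by $\K:=\{q'\}\cup\bigcup\{q_0^*\}\subset\U$ the set of right endpoints, the \emph{de Vries--Komornik numbers}.

Kong, Li, L\"u and de Vries \cite[Theorem 1.1]{KLLV} showed that each of the conditions
\[
\dim_H\pi_{M+1}(\U_r'\setminus\U_q')>0,\qquad \dim_H\U\cap(q,r)>0
\]
holds for all $r\in(q,M+1]$ exactly when $q\in\U$. They characterized $\ov\U\setminus\K$ in the same way by intervals to the left of $q$. After further work in \cite{KKLL,ABK}, Allaart and Kong \cite{AK} expressed the dimension of $\U$ in any interval through certain relative entropies. They found that the local dimension of $\U$ is positive at all points of $\ov\U$ except those of an uncountable set, which contains the dense set $\K$.

These results leave open how small the two dimensions above can be in terms of $r-q$. At a point of $\K$, the construction in \cite{KLLV} implicitly gives a lower bound of order $1/\log(1/(r-q))$. Tiozzo \cite{T2} found the same order for the entropy of unimodal maps at the Feigenbaum angle, which corresponds to $q'$. Our first theorem gives a bound for all univoque bases and all scales, with the best constant. Logarithms are natural, and
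\[
\ka:=\log(2+\sqrt5)=3\log\frac{1+\sqrt5}2\approx1.4436.
\]

\begin{theorem}\label{th:1}
For $q\in(1,M+1]$ the three conditions below are equivalent.
\begin{enumerate}
\item[(i)] $q\in\U$.
\item[(ii)] $\displaystyle\dim_H\pi_{M+1}(\U_r'\setminus\U_q')\ge\frac{\log r}{\log(M+1)}\cdot\frac{\ka}{\log(r^4/(r-q))}$ for all $r\in(q,M+1]$.
\item[(iii)] $\displaystyle\dim_H\U\cap(q,r)\ge\frac{\ka}{\log(r^4/(r-q))}$ for all $r\in(q,M+1]$.
\end{enumerate}
Moreover, for every $M$ we have, as $\de\searrow0$,
\begin{equation}\label{eq:opt}
\inf_{q\in\U,\ q+\de\le M+1}\dim_H\U\cap(q,q+\de)=\frac{\ka}{\log(1/\de)+O(1)}.
\end{equation}
\end{theorem}

We have not optimized the factor $r^4$, which only affects the bounded term in \eqref{eq:opt}.

Behind the equivalence of (ii) and (iii) there is an identity for all pairs of bases. Special pairs were treated in \cite{ABK,AK}, and our proof uses \cite[Theorem 5]{AK}. For $t\in\U$ let $\al(t)$ be the $t$-expansion of $1$.

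\begin{theorem}\label{th:2}
Let $1<p<r\le M+1$. Then $\pi_{M+1}(\U_r'\setminus\U_p')$ and $\pi_{M+1}(\al(\U\cap(p,r)))$ have the same Hausdorff dimension $d$, and
\[
\frac{\log(M+1)}{\log r}\,d\le\dim_H\U\cap(p,r)\le\frac{\log(M+1)}{\log p}\,d.
\]
\end{theorem}

Thus the remaining results, which we state for $\U$, also hold for differences of univoque sets, with all limits multiplied by $\log q/\log(M+1)$. To describe the behaviour at an individual base, put
\[
\ell_+(q):=\liminf_{\de\searrow0}\ \log\frac1\de\cdot\dim_H\U\cap(q,q+\de).
\]
Let $L_+(q)$ be the corresponding upper limit, and define $\ell_-(q)$ and $L_-(q)$ with $(q-\de,q)$ in place of $(q,q+\de)$. For $j\ge2$ let $\varphi_j\in(1,2)$ be the root of $x^j=x^{j-1}+\cdots+x+1$, and set
\[
\ka_j:=(j+1)\log\varphi_j.
\]
So $\ka_2=\ka$, $\ka_3\approx2.4375$ and $\ka_4\approx3.2813$. Finally, let $\lambda\approx1.5129$ be the root in $(1,2)$ of $x^4-x^3-x^2+x-1$.

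\begin{theorem}\label{th:3}
Let $q\in(1,M+1)$. If $q\notin\U$, then $\ell_+(q)=L_+(q)=0$. If $q\in\U$, then the following hold.
\begin{enumerate}
\item[(i)] $\ell_+(q)\in\{\ka_2,\ka_3,\ldots\}\cup\{\f\}$. Each of these values is taken on a dense subset of $\U$. The least value $\ka$ is taken on a residual subset of $\ov\U$ containing $\K$.
\item[(ii)] $L_+(q)=6\log\lambda\approx2.4841$ if $q\in\K$, and $L_+(q)\ge3\ka\approx4.3309$ otherwise.
\end{enumerate}
\end{theorem}

On the left, the constant $\ka$ survives only along a sequence of scales.

\begin{theorem}\label{th:4}\mbox{}
\begin{enumerate}
\item[(i)] A base $q\in(1,M+1]$ belongs to $\ov\U\setminus\K$ if and only if $L_-(q)\ge\ka$. Equality holds for some $q$.
\item[(ii)] The set of values of $\ell_-$ on $\ov\U\setminus\K$ is $[0,\log2]\cup\{\f\}$.
\item[(iii)] For every function $\psi:(0,\f)\to(0,\f)$ there is a $q\in\U\setminus\K$ such that $\dim_H\U\cap(q-\de,q)\le\psi(\de)$ for arbitrarily small $\de>0$.
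\end{enumerate}
\end{theorem}

None of the constants in Theorems \ref{th:3} and \ref{th:4} depends on $M$.

The set $\mathcal B_2$ of bases in which some number has exactly two expansions contains $\U$ (see \cite{S,KLLV}). Hence the answer given in \cite{KLLV} to a question of Sidorov \cite{S} also becomes quantitative.

\begin{corollary}
If $q\in\U$ and $0<\de\le M+1-q$, then
\[
\dim_H\mathcal B_2\cap(q,q+\de)\ge\frac{\ka}{\log((M+1)^4/\de)}.
\]
\end{corollary}

Section \ref{sec:pre} collects what we need about unique expansions and their renormalization. The four theorems are proved in Section \ref{sec:proofs}. The main idea is to approximate $q$ from above by the bases whose expansion of $1$ repeats a prefix of $\al(q)$. The length of such a prefix, multiplied by the local entropy at the approximating base, is invariant under renormalization, and $\ell_+(q)$ is the lower limit of these products.

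\section{Preliminaries}\label{sec:pre}

Sequences, and words of equal length, are ordered lexicographically. The left shift is $\si$, the length of a word $\bu$ is $|\bu|$, and a bar denotes the reflection $d\mapsto M-d$ of all digits. The words $\bu^+$ and $\bu^-$ arise from $\bu$ by raising and lowering its last digit by one. For sequences $x\ne y$ put $x\wedge y:=\min\{i:x_i\ne y_i\}$.

Let $h(Z)$ be the Hausdorff dimension of a set $Z$ of sequences in the metric $e^{-x\wedge y}$. Then
\[
h(Z)=\log(M+1)\dim_H\pi_{M+1}(Z).
\]
The function $h$ is countably stable, and it does not change if we reflect $Z$, shift it, or prefix a fixed word. For a subshift it equals the topological entropy \cite{F}. For $Z\subset\U_q'$ we also have $h(Z)=\log q\cdot\dim_H\pi_q(Z)$ (see \cite[Section 2]{ABK}).

For $q\in(1,M+1]$ let $\al(q)$ be the largest $q$-expansion of $1$ that does not end with $0^\f$. The next lemma is classical (see \cite{P,EJK,BK}).

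\begin{lemma}\label{lem:lex}\mbox{}
\begin{enumerate}
\item[(i)] The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of sequences $a$, not ending with $0^\f$, with $\si^na\le a$ for all $n$. If $\si^nx\le\al(q)$ for all $n\ge0$, then $\pi_q(x)\le1$.
\item[(ii)] $x\in\U_q'$ if and only if $\si^nx<\al(q)$ whenever $x_n<M$, and $\si^nx>\ov{\al(q)}$ whenever $x_n>0$.
\item[(iii)] A base $q<M+1$ is in $\U$ if and only if $\ov{\al(q)}<\si^n\al(q)<\al(q)$ for all $n\ge1$. Also $M+1\in\U$.
\end{enumerate}
\end{lemma}

Put
\[
X(a):=\{x:\ov a\le\si^nx\le a\text{ for all }n\ge0\},\qquad \V:=\{a:a\in X(a)\}.
\]
Every element of $\V$ has the form $\al(q)$, and $\al(\ov\U)\subset\V$. The least element of $\V$ is $\bo^\f$, where $\bo$ is the word $k$ if $M=2k$, and the two-letter word $(k+1)k$ if $M=2k+1$ (see \cite{dVKL} or \cite[Section 2]{ABBK}).

The following estimate is of a standard type; compare \cite[Lemma 3.6]{KLLV}.

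\begin{lemma}\label{lem:dist}
Let $1<p<r\le M+1$ and $k=\al(p)\wedge\al(r)$. Then $r-p\le r^{2-k}$. If $\al(r)\in\V$, then also
\[
r-p\ge\frac{(p-1)(M+1-r)}{M}\,r^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=1-\pi_r(\al(p))$. Writing $1=\pi_p(\al(p))$ we get
\[
1-\frac pr\le\varepsilon\le\frac M{p-1}-\frac M{r-1}.
\]
Writing $1=\pi_r(\al(r))$ we get $\varepsilon\le r^{1-k}$ from Lemma \ref{lem:lex}(i). If $\al(r)\in\V$, that lemma also gives $\pi_r(\si^k\al(r))\ge\frac M{r-1}-1$ and $\pi_r(\si^k\al(p))\le1$. Hence $\varepsilon\ge r^{-k}(\frac M{r-1}-1)$. Both claims follow.
\end{proof}

We abbreviate
\[
D(p,r):=\dim_H\U\cap(p,r),\quad A(p,r):=h\big(\al(\U\cap(p,r))\big),\quad H(p,r):=h(\U_r'\setminus\U_p').
\]
Clearly $H(p,r)=\max\{H(p,t),H(t,r)\}$ for $p\le t\le r$. Moreover,
\begin{equation}\label{eq:DAH}
D(p,r)\log p\le A(p,r)\le D(p,r)\log r,\qquad A(p,r)\le H(p,r).
\end{equation}
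The first two inequalities follow from the H\"older estimates of Lemma \ref{lem:dist} on compact subintervals of $(p,r)$. The last holds because $0\al(t)\in\U_r'\setminus\U_p'$ for $t\in\U\cap(p,r)$.

As in \cite{AK}, a word $\bu=u_1\cdots u_m$ is \emph{admissible} if $\ov{u_1}\le u_1$, $u_m<M$, and
\[
\ov{u_1\cdots u_{m-i}}\le u_{i+1}\cdots u_m<u_1\cdots u_{m-i}\qquad(0<i<m).
\]
Then $\ov\bu\le\bu$. Applying the definition to $i$ and $m-i$ we obtain, for $0<i<m$,
\begin{equation}\label{eq:cyc}
\ov\bu\le u_{i+1}\cdots u_mu_1\cdots u_i<\bu,\qquad
\ov\bu<u_{i+1}\cdots u_m^+\,\ov{u_1\cdots u_i}\le\bu.
\end{equation}
So $\bu^\f$ lies in $\V$ and has least period $m$. Define $q_\bu$ by $\al(q_\bu)=\bu^\f$. Note that $x\in X(\bu^\f)$ if and only if all subwords of $x$ of length $m$ lie in $[\ov\bu,\bu]$.

\begin{lemma}\label{lem:adm}\mbox{}
\begin{enumerate}
\item[(i)] If $a<b$ are in $\V$ and $k=a\wedge b$, then $a_1\cdots a_k$ is admissible.
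\item[(ii)] Every $a\in\V\setminus\al(\U)$ equals $\bu^\f$ for an admissible word $\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<i<k$ we have $a_{i+1}\cdots a_k<b_{i+1}\cdots b_k\le b_1\cdots b_{k-i}=a_1\cdots a_{k-i}$. The other conditions are immediate.

(ii) We have $a\ne M^\f$ and $\si^na\in\{a,\ov a\}$ for some $n\ge1$. So $a=\bu^\f$, with $m=|\bu|$ minimal. If $u_{i+1}\cdots u_m=u_1\cdots u_{m-i}$ with $0<i<m$, then $\si^ia=u_1\cdots u_{m-i}\,a\ge a$. This forces $\si^ia=a$, contrary to minimality.
\end{proof}

We next describe renormalization. The map below is the inverse of the one introduced in \cite[Section 3]{AK}, and is a symbolic form of Douady--Hubbard tuning (cf.\ \cite{T1}). We include proofs because we need it for every admissible word. Objects for the alphabet $\{0,1\}$ are called \emph{binary} and are marked with a star. A binary admissible word begins with $1$ and ends with $0$.

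Let $\bv$ be admissible of length $m$. For a binary word or sequence $x$ put $x_0=0$ and
\[
\Phi_\bv(x):=B_{x_0x_1}B_{x_1x_2}\cdots,\qquad B_{00}=\bv,\quad B_{01}=\bv^+,\quad B_{10}=\ov{\bv^+},\quad B_{11}=\ov\bv.
\]
Since $B_{s1}=B_{s0}^+$, the map $\Phi_\bv$ is strictly increasing and $\Phi_\bv(x)\wedge\Phi_\bv(y)=m(x\wedge y)$. In particular $h(\Phi_\bv(Z))=h(Z)/m$. Furthermore,
\begin{equation}\label{eq:shift}
\si^{nm}\Phi_\bv(x)=\Phi_\bv(\si^nx)\ \text{ if }x_n=0,\qquad
\si^{nm}\Phi_\bv(x)=\ov{\Phi_\bv(\ov{\si^nx})}\ \text{ if }x_n=1.
\end{equation}
We write $g(\bv):=\Phi_\bv(10)=\bv^+\ov{\bv^+}$.

Say that $\bv$ \emph{divides} $a\in\V$ if $\bv^\f<a\le\bv^+\ov\bv^\f=\Phi_\bv(1^\f)$, and that it divides an admissible word $\bu$ if it divides $\bu^\f$. An admissible word without divisors is \emph{irreducible} (cf.\ \cite{ABBK}).

\begin{lemma}\label{lem:ren}
Let $\bv$ be admissible.
\begin{enumerate}
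\item[(i)] Let $b$ be a binary sequence with $b_1=1$. The elements of $X(\Phi_\bv(b))$ beginning with $\bv^+$ are exactly the $\Phi_\bv(x)$ with $x\in X^*(b)$ and $x_1=1$.
\item[(ii)] The set of elements of $\V$ divisible by $\bv$ is $\Phi_\bv(\V^*)$. The least element of $\V$ above $\bv^\f$ is $g(\bv)^\f$.
\item[(iii)] The admissible words divisible by $\bv$ are exactly the words $\bu=\Phi_\bv(\bw)$ with $\bw$ binary admissible. For these, $\bu^\f=\Phi_\bv(\bw^\f)$ and $\Phi_\bu=\Phi_\bv\circ\Phi_\bw^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $m=|\bv|$ and $a=\Phi_\bv(b)$, so that $a$ begins with $\bv^+$. Let $x\in X^*(b)$ and $y=\Phi_\bv(x)$. If $m\nmid n$, then by \eqref{eq:cyc} the first $m$ digits of $\si^ny$ form a word in $[\ov\bv,\bv]$, so $\ov a<\si^ny<a$. If $m\mid n$, then by \eqref{eq:shift} either $\si^ny$ or its reflection is $\Phi_\bv(z)$ with $z\le b$, and $\ov a<\Phi_\bv(z)\le a$. Hence $y\in X(a)$.

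Conversely, let $y\in X(a)$ begin with $\bv^+$. As $a\le\bv^+\ov\bv^\f$, each subword $\bv^+\ov\bv^j$ of $y$, $j\ge0$, is followed by $\ov\bv$ or $\ov{\bv^+}$. Likewise $\ov{\bv^+}\bv^j$ is followed by $\bv$ or $\bv^+$. Thus $y=\Phi_\bv(x)$ with $x_1=1$. By \eqref{eq:shift}, $\si^nx\le b$ if $x_n=0$, and $\si^nx\ge\ov b$ if $x_n=1$. If $x_n=1$ and $l<n$ is the last index with $x_l=0$, then $\si^nx\le1^{n-l}\si^nx=\si^lx\le b$. Symmetrically $\si^nx\ge\ov b$ for all $n\ge1$, and $x>\ov b$ since $x_1=1$.

(ii) By (i), $\Phi_\bv(b)\in\V$ if and only if $b\in\V^*$, provided $b_1=1$. Suppose $\bv$ divides $a$. If $a$ began with $\bv$, then all its subwords of length $m$ would be at most $\bv$, giving $a\le\bv^\f$. So $a$ begins with $\bv^+$ and lies in $X(\Phi_\bv(1^\f))$, and (i) applies. The last claim holds because $\min\V^*=(10)^\f$.

(iii) Let $\bw$ be binary admissible and $\bu=\Phi_\bv(\bw)$. The two identities follow from \eqref{eq:shift}, since the block $B_{st}$ associated with $\bw$ ends with the digit $t$. The images of $\bw^\f$ and $g^*(\bw)^\f$ lie in $\V$ and first differ at position $|\bu|$. So $\bu$ is admissible by Lemma \ref{lem:adm}(i).

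Conversely, let $\bv$ divide $\bu$. The sequence $\bv^+\ov\bv^\f\in\V$ is not periodic, so it is larger than $\bu^\f$, and hence at least $g(\bu)^\f$. Therefore $\bu^\f=\Phi_\bv(b)$ and $g(\bu)^\f=\Phi_\bv(b')$ with $b<b'$ in $\V^*$. Then $|\bu|=mk$ with $k=b\wedge b'$, and $\bw=b_1\cdots b_k$ is the required word.
\end{proof}

Let $\CC$ be the set of bases $q$ such that $\al(q)$ lies in $\V$ and has infinitely many divisors. The exceptional set of \cite{AK} consists of the bases with $\al(q)=\lim_ng^n(\bv)$ for an admissible $\bv$, and of univoque bases for which $\al(q)$ lies in infinitely many intervals $[\bv^\f,\bv^+\ov\bv^\f]$. It is therefore contained in $\CC$. We shall use the following known results.

\begin{lemma}\label{lem:known}\mbox{}
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1]{AK}} If $q\in\ov\U\setminus\CC$, then $\lim_{p\nearrow q}D(p,q)>0$. If in addition $q\in\U$ and $q<M+1$, then $\lim_{r\searrow q}D(q,r)>0$.
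\item[(ii)] {\rm\cite[Theorem 5]{AK}} Let $\mathbf W_r$ be the set of $y$ such that $\ov{\al(r)}<\si^ny<\al(r)$ for all $n\ge0$, and every prefix of $\al(r)$ occurs in $y$ or in $\ov y$. Then $\dim_H\pi_r(\mathbf W_r)=\lim_{p\nearrow r}D(p,r)$.
\item[(iii)] {\rm\cite{KKL,AKc}} The function $r\mapsto h(\U_r')$ is continuous on $(1,M+1]$. It vanishes on $(1,q']$ and equals $\log(M+1)$ at $M+1$.
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems \ref{th:1}--\ref{th:4}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:1}}

For an admissible word $\bu$ put
\[
F(\bu):=\{x\in X(\bu^\f):x\text{ begins with }\bu\},\qquad\eta(\bu):=h(F(\bu)).
\]
Call $\bu$ \emph{trivial} if $F(\bu)=\{\bu^\f\}$. If $\si^k\bu^\f=\ov\bu^\f$ for some $0\le k<|\bu|$, then $\bu$ is trivial. Indeed, $x\in F(\bu)$ then satisfies $\si^kx\ge\si^k\bu^\f$, so $x\ge\bu^\f$. In particular $\bo$ is trivial.

For a binary admissible word $\bw$ put $E(\bw):=|\bw|\eta^*(\bw)$. If $\bu=\Phi_\bv(\bw)$, then $F(\bu)=\Phi_\bv(F^*(\bw))$ by Lemma \ref{lem:ren}. So $\bu$ is trivial exactly when $\bw$ is, and
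\begin{equation}\label{eq:inv}
\eta(\bu)=\frac{\eta^*(\bw)}{|\bv|},\qquad|\bu|\,\eta(\bu)=E(\bw).
\end{equation}

We first show that $\U$ has entropy at least $\eta(\bu)$ just to the left of $q_\bu$. Prefixing a high power of $\bu$ in order to pass from sequences to parameters is a familiar device; see \cite{T1,T2}.

\begin{lemma}\label{lem:low}
If $\bu$ is admissible and $1<p<q_\bu$, then $A(p,q_\bu)\ge\eta(\bu)$.
\end{lemma}

\begin{proof}
We may assume $\eta(\bu)>0$. Put $m=|\bu|$ and $a=\bu^\f$. Since $\bu$ is nontrivial, $\ov\bu<\bu$, and by \eqref{eq:cyc} all proper cyclic shifts of $\bu$ lie strictly between $\ov\bu$ and $\bu$.

Fix a large $n\ge m$, and let $\bc$ be the prefix of length $n$ of some $x\in F(\bu)$. Let $i\in[0,n]$ be maximal such that $\bc$ ends with $a_1\cdots a_i$. We claim that $x':=\bc\,\si^ia\in X(a)$. For $j\ge n-i$ the sequence $\si^jx'$ is a shift of $a$. For $j<n-i$ the maximality of $i$ gives $\si^jx'<a$. Also $\si^{n-i}x\le a$ implies $\si^nx\le\si^ia$, so that $\si^jx'\ge\si^jx\ge\ov a$. This proves the claim. Hence $\bc$ extends to a word $\tilde\bc$ of length less than $n+m$ with $\tilde\bc\,a\in X(a)$.

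Let $\mathcal L_n$ be the set of these prefixes $\bc$ other than $a_1\cdots a_n$. Let $Z$ be the set of infinite concatenations of the words $\tilde\bc$, $\bc\in\mathcal L_n$. None of these words is a prefix of another, so
\[
h(Z)\ge\frac{\log\#\mathcal L_n}{n+m}.
\]
Every subword of length $m$ of a sequence $z\in Z$ occurs in some $\tilde\bc\,\bu$, so $Z\subset F(\bu)$. No word of $\mathcal L_n$ has period $m$, and every subword of $z$ of length $2n+m$ contains a word of $\mathcal L_n$. Thus, if $Nm\ge2n+m$, neither $\bu^N$ nor $\ov\bu^N$ occurs in $z$.

For such $N$ put $y=\bu^Nz$. We check that $\ov y<\si^jy<y$ for all $j\ge1$. If $j\ge Nm$, then the first $Nm$ digits of $\si^jy$ lie strictly between $\ov\bu^N$ and $\bu^N$. If $j<Nm$ and $m\nmid j$, then $\si^jy$ begins with a proper cyclic shift of $\bu$. If $j=lm$ with $0<l<N$, then $\si^jy$ begins with $\bu>\ov\bu$, and $\si^jy<y$ because $z<a$ implies $z<\bu^lz$.

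By Lemma \ref{lem:lex}, $\bu^NZ\subset\al(\U\cap(p,q_\bu))$ for large $N$. Hence $A(p,q_\bu)\ge h(Z)$. Now let $n\to\f$, and use that Hausdorff dimension is at most lower box dimension.
\end{proof}

The next lemma is a form of the transitivity theorem of Alcaraz Barrera, Baker and Kong \cite[Theorem 1]{ABBK}. We give a short direct proof.

\begin{lemma}\label{lem:irr}
If $\bu$ is irreducible, then $\eta(\bu)=h(X(\bu^\f))$. If also $\bu\ne\bo$, then $\eta(\bu)\ge(\log2)/|\bo|\ge\frac12\log2$.
\end{lemma}

\begin{proof}
Put $a=\bu^\f$, $X=X(a)$ and $Y=\bigcup_{n\ge0}\si^n(F(\bu)\cup\ov{F(\bu)})$. Then $h(Y)=\eta(\bu)$, and we show that $Y=X$. Let $k\le|\bu|$ be minimal such that all elements of $X$ beginning with $a_1\cdots a_k$ lie in $Y$, and suppose $k\ge1$. Then some $x\in X\setminus Y$ begins with $a_1\cdots a_{k-1}$ and has $x_k<a_k$. For $\bv:=a_1\cdots a_k^-$ and $0\le i<k$ we have
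\begin{equation}\label{eq:chain}
\ov{a_1\cdots a_{k-i}}\le x_{i+1}\cdots x_k\le v_{i+1}\cdots v_k<a_{i+1}\cdots a_k\le a_1\cdots a_{k-i}.
\end{equation}
So $\bv$ is admissible if $k\ge2$. If $k=1$, then $\ov x\notin Y$ gives $\ov{v_1}\le x_1\le v_1$, and again $\bv$ is admissible. Since $\bv$ does not divide $a$, we have $\si^ka>\ov\bv^\f$.

If $z\in X$ and $z\le\si^ka$, then $\bv^+z\in X$ by \eqref{eq:chain}, and hence $z\in Y$. Next let $z\in X$ begin with $\bv$. By \eqref{eq:cyc}, $\bv^Nz\in X$ for all $N$. For large $N$ its reflection is less than $\si^ka$, and so lies in $Y$. Hence $z\in Y$.

In particular $x$ does not begin with $\bv$, so the second inequality in \eqref{eq:chain} is strict. Thus $\bv x\in X$. But then $\bv x\in Y$ and $x\in Y$, a contradiction. Therefore $Y=X$.

If $\bu\ne\bo$, then $a>\Phi_\bo(1^\f)$ by irreducibility. So $X\supset\Phi_\bo(1\{0,1\}^\f)$ by Lemma \ref{lem:ren}(i), which gives the lower bound.
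\end{proof}

A reducible binary word has composite length and contains a $0$ before its last digit. So $1^j0$ is irreducible for every $j\ge1$. For $j\ge2$, the set $X^*((1^j0)^\f)$ consists of the sequences in which all runs of equal digits have length at most $j$. Hence
\begin{equation}\label{eq:multi}
\eta^*(1^j0)=\log\varphi_j,\qquad E(1^j0)=\ka_j\qquad(j\ge2).
\end{equation}

\begin{lemma}\label{lem:key}
Every nontrivial binary admissible word $\bw$ satisfies $E(\bw)\ge\ka$. For every $M$, every nontrivial admissible word $\bu$ satisfies $(|\bu|+2)\,\eta(\bu)\ge\ka$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} and induction on the length, we may assume that $\bw$ is irreducible. If $|\bw|\ge5$, then $E(\bw)\ge\frac52\log2>\ka$ by Lemma \ref{lem:irr}. The shorter admissible words are $10$ and $1100$, which are trivial, and $110$ and $1110$, which are covered by \eqref{eq:multi}.

If $\bu$ is reducible, the second claim follows from the first and \eqref{eq:inv}. If $\bu$ is irreducible and $|\bu|\ge3$, we again use $\frac52\log2>\ka$. If $\bu$ is irreducible and $|\bu|\le2$, it is enough to show $\eta(\bu)\ge\log2$. For even $M$ this is Lemma \ref{lem:irr}. For $M=2k+1$ we have $\bu^\f>\Phi_\bo(1^\f)=(k+1)(k+1)\cdots$. Hence $\bu^\f\ge(k+1)^\f$, so $X(\bu^\f)\supset\{k,k+1\}^\f$, and Lemma \ref{lem:irr} applies.
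\end{proof}

We now construct the approximations of a univoque base from above.

\begin{lemma}\label{lem:pref}
Let $q\in\U\setminus\{M+1\}$. Then $\al(q)$ has infinitely many admissible prefixes $\bu_1,\bu_2,\ldots$, of lengths $k_1<k_2<\cdots$, and all are nontrivial. The bases $r_0:=M+1$ and $r_n:=q_{\bu_n}$ decrease strictly to $q$, and
\[
\al(q)\wedge\al(r_n)=k_{n+1}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Put $a=\al(q)$. For an admissible prefix $\bu$ we have $a\in F(\bu)$, and $a$ is not periodic. So $\bu$ is nontrivial and $q<q_\bu$.

Suppose $r_n$ has been found, with $k_0:=0$. By Lemma \ref{lem:adm}(i), $k:=a\wedge\al(r_n)>k_n$ is the length of an admissible prefix. No prefix of length $l\in(k_n,k)$ is admissible: for $n=0$ it is $M^l$, and for $n\ge1$ it satisfies $a_{k_n+1}\cdots a_l=a_1\cdots a_{l-k_n}$. Hence $k=k_{n+1}$ and $r_{n+1}<r_n$. The convergence follows from Lemma \ref{lem:dist}.
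\end{proof}

To prove optimality we need matching upper bounds.

\begin{lemma}\label{lem:up}\mbox{}
\begin{enumerate}
\item[(i)] Let $p<r$, $\al(p)\ge\ov{\al(p)}$ and $x\in\U_r'\setminus\U_p'$. Then some shift $y$ of $x$ or of $\ov x$ satisfies $y\ge\al(p)$ and $\ov{\al(r)}<\si^ny<\al(r)$ for all $n\ge0$.
\item[(ii)] If $\bv$ is admissible and $\al(r)=\Phi_\bv(b)$ with $b\in\V^*$, then $H(q_\bv,r)\le h(X^*(b))/|\bv|$. In particular $H(q_\bv,q_{g(\bv)})=0$.
\item[(iii)] If $q\in\U$ and $\bu$ is an admissible prefix of $\al(q)$, then $H(q,r)=\eta(\bu)$ for all $r\in[q_\bu,q_{g(\bu)}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a reflection we may assume that $x_l<M$ and $y:=\si^lx\ge\al(p)$ for some $l$. Then $x_{l+1}>0$. For any sequence $z$ we have $0z\le z\le Mz$. So Lemma \ref{lem:lex}(ii) and induction give $\si^nx<\al(r)$ for $n\ge l$, and $\si^nx>\ov{\al(r)}$ for $n>l$. Finally $y\ge\ov{\al(p)}>\ov{\al(r)}$.

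(ii) Apply (i) with $p=q_\bv$. Either $y=\bv^\f$, or some shift of $y$ begins with $\bv^+$. That shift lies in $\Phi_\bv(X^*(b))$ by Lemma \ref{lem:ren}(i), and the bound follows by countable stability. The set $X^*((10)^\f)$ is finite, which gives the second claim.

(iii) Apply (i) to the pair $q<q_\bu$. Then $\al(q)\le y<\bu^\f$, so $y\in F(\bu)$. Hence $H(q,q_\bu)\le\eta(\bu)$. Combine this with (ii), Lemma \ref{lem:low} and \eqref{eq:DAH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Each of (ii) and (iii) implies (i) by \cite[Theorem 1.1]{KLLV}. Let $q\in\U$ and $q<r\le M+1$. In the notation of Lemma \ref{lem:pref}, choose $n\ge1$ with $r_n\le r\le r_{n-1}$. Then $\al(q)\wedge\al(r)\ge k_n$, so $r-q\le r^{2-k_n}$ by Lemma \ref{lem:dist}. Lemmas \ref{lem:low} and \ref{lem:key} give
\[
A(q,r)\ge\eta(\bu_n)\ge\frac\ka{k_n+2}\ge\frac{\ka\log r}{\log(r^4/(r-q))}.
\]
By \eqref{eq:DAH} this proves (ii), (iii) and the lower bound in \eqref{eq:opt}.

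For the upper bound in \eqref{eq:opt}, define $t<M+1$ by $\al(t)=\Phi_\bo(1^\f)$. For $j\ge1$ put
\[
\bv_j=\Phi_\bo(1^j0),\qquad\bs_j=\Phi_{\bv_j}(110),\qquad m_j=|\bs_j|=3(j+1)|\bo|.
\]
The sequence $\Phi_{\bv_j}(1(10)^\f)=\Phi_{g(\bv_j)}(1^\f)$ lies in $\V$ and is not periodic. By Lemma \ref{lem:adm}(ii) it equals $\al(p_j)$ for some $p_j\in\U$. It begins with $\bs_j$. Put $t_j=q_{g(\bs_j)}$, so that $p_j<t_j\le t$. Lemma \ref{lem:up}(iii), \eqref{eq:inv} and \eqref{eq:multi} give $H(p_j,t_j)=\ka/m_j$. By Lemma \ref{lem:dist},
\[
t-p_j\le t^{2-j},\qquad t_j-p_j\ge c\,t^{-m_j},\quad\text{where }c=(q'-1)(M+1-t)/M.
\]
Given a small $\de$, take the largest $j$ with $c\,t^{-m_j}\ge\de$. Since $m_{j+1}-m_j\le6$, we have
\[
m_j\log p_j=m_j\log t+O(1)=\log(1/\de)+O(1).
\]
Finally $D(p_j,p_j+\de)\le D(p_j,t_j)\le\ka/(m_j\log p_j)$ by \eqref{eq:DAH}.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}

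In view of \eqref{eq:DAH}, the theorem follows from the next lemma, in which $\sup\emptyset=0$.

\begin{lemma}\label{lem:exact}
For $1<p<r\le M+1$ we have
\[
H(p,r)=A(p,r)=\sup\{\eta(\bu):\bu\text{ admissible},\ p<q_\bu\le r\}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the supremum. Lemma \ref{lem:low} gives $S\le A(p,r)$. By Lemma \ref{lem:pref}, the countably many sets $F(\bu)$ with $p<q_\bu\le r$ cover $\al(\U\cap(p,r))$. Hence $S=A(p,r)\le H(p,r)$.

To prove $H(p,r)\le S$ we may assume $p\ge q'$, by Lemma \ref{lem:known}(iii). It suffices to bound the dimension of the set of sequences $y$ in Lemma \ref{lem:up}(i). For such a $y$ let $a$ be the supremum of all shifts of $y$ and $\ov y$. These shifts lie in the closed set $X(a)$, and $a$ lies in their closure. So $a\in\V$, and $a=\al(t)$ with $p\le t\le r$.

If $t=p$, then $y=\al(p)$. If $p<t<r$, then by Lemma \ref{lem:adm}(ii) or Lemma \ref{lem:pref} the sequence $a$ has an admissible prefix $\bu$ with $t\le q_\bu<r$. Some shift of $y$ or $\ov y$ then lies in $F(\bu)$, and $h(F(\bu))\le S$. If $t=r$, then $y\in\mathbf W_r$. By Lemma \ref{lem:known}(ii) and \eqref{eq:DAH},
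\[
h(\mathbf W_r)=\lim_{s\nearrow r}D(s,r)\log s\le A(p,r)=S.
\]
Countable stability completes the proof.
\end{proof}

Consequently, in the definitions of $\ell_\pm(q)$ and $L_\pm(q)$ we may replace $D$ by $H/\log q$.

\subsection{Proof of Theorem \ref{th:3}}

We begin with formulas that hold at every univoque base below $M+1$.

\begin{lemma}\label{lem:formula}
In the notation of Lemma \ref{lem:pref},
\[
\ell_+(q)=\liminf_{n\to\f}k_n\,\eta(\bu_n),\qquad L_+(q)=\limsup_{n\to\f}k_{n+1}\,\eta(\bu_n).
\]
\end{lemma}

\begin{proof}
Put $\tilde r_n=q_{g(\bu_n)}$. Then $r_n<\tilde r_n\le r_{n-1}$ by Lemma \ref{lem:ren}(ii). Both $\al(\tilde r_n)$ and $\al(r_{n-1})$ first differ from $\al(q)$ at position $k_n$. So Lemma \ref{lem:dist} gives
\[
\log\frac1{\tilde r_n-q}\sim\log\frac1{r_{n-1}-q}\sim k_n\log q.
\]
Let $\Lambda(r)=H(q,r)\log(1/(r-q))/\log q$. By Lemma \ref{lem:up}(iii) and monotonicity,
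\begin{align*}
\Lambda(r)&\ge(1+o(1))\,k_n\,\eta(\bu_n)&&\text{for }r\in[r_n,r_{n-1}],\\
\Lambda(r)&\le(1+o(1))\,k_{n+1}\,\eta(\bu_n)&&\text{for }r\in[\tilde r_{n+1},\tilde r_n].
\end{align*}
The first bound is asymptotically attained at $r=\tilde r_n$, and the second at $r=r_n$.
\end{proof}

Let $q\in\CC$. If $\bv$ divides $\al(q)$, then $\bv^+$ is a prefix of $\al(q)$. So the divisors can be listed as $\bv_1,\bv_2,\ldots$ with strictly increasing lengths. The sequence $\bv_{n+1}^\f$ begins with $\bv_n^+$ and is less than $\al(q)$, so $\bv_n$ divides $\bv_{n+1}$. By Lemma \ref{lem:ren} there are binary admissible words $\bw_n$ and sequences $b^{(n)}\in\V^*$ with
\[
\bv_{n+1}=\Phi_{\bv_n}(\bw_n),\qquad\al(q)=\Phi_{\bv_n}(b^{(n)}),\qquad b^{(n)}=\Phi^*_{\bw_n}(b^{(n+1)}).
\]
We call $(\bw_n)$ the \emph{type} of $q$.

\begin{lemma}\label{lem:type}\mbox{}
\begin{enumerate}
\item[(i)] $\CC\subset\U\setminus\{M+1\}$, and all words in a type are irreducible.
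\item[(ii)] For any sequence of irreducible binary words, the bases in $\CC$ whose type ends with this sequence are dense in $\ov\U$.
\item[(iii)] $\K$ is the set of $q\in\CC$ with $\bw_n=10$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<i<|\bv_n|$, the sequence $\si^i\al(q)$ begins with a word in $[\ov{\bv_n},\bv_n]$ by \eqref{eq:cyc}. Hence $\ov{\al(q)}<\si^i\al(q)<\al(q)$ for all $i\ge1$. If $\bw$ divided $\bw_n$, then $\Phi_{\bv_n}(\bw)$ would be a divisor of $\al(q)$ of length strictly between $|\bv_n|$ and $|\bv_{n+1}|$.

(ii) Let $(\bw_n)$ be the given sequence, take any admissible $\bs_1$, and put $\bs_{n+1}=\Phi_{\bs_n}(\bw_n)$. The nested compact sets $\Phi_{\bs_n}(\V^*)$ have a common point $\al(q)$, and $q\in\CC$. By Lemma \ref{lem:ren}(iii), a divisor of length strictly between $|\bs_n|$ and $|\bs_{n+1}|$ would make $\bw_n$ reducible. So the type of $q$ ends with $(\bw_n)$. If $\bs_1$ is a long admissible prefix of $\al(t)$, where $t\in\U\setminus\{M+1\}$, then $q$ is close to $t$ by Lemma \ref{lem:dist}.

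(iii) For $q\in\K$ it is known that $\al(q)=\lim_ng^n(\bv)$ for an admissible $\bv$. Here $\bv=\bo$ if $q=q'$, and $\bv^\f=\al(q_0)$ if $q=q_0^*$ (see \cite{KL02,dVK,KoLi}). This is the base constructed in (ii) from $\bs_1=\bv$ and $\bw_n=10$. Conversely, let $\bw_n=10$ for $n\ge N$. By Lemma \ref{lem:ren}(ii), the only elements of $\V$ in $[\bv_N^\f,\al(q))$ are the periodic sequences $\bv_n^\f$. So $\U\cap(q_{\bv_N},q)=\emptyset$, and $q\in\K$.
\end{proof}

Let $j_n$ be the number of leading ones of $\bw_n^+$. Every binary admissible word other than $10$ begins with $11$, so $j_n\ge2$. The sequence $b^{(n)}$ begins with $\bw_n^+0$, and hence with $1^{j_n}0$. Let $P_n$ be the set of irreducible admissible prefixes of $b^{(n)}$. Its shortest element is $1^{j_n}0$.

\begin{lemma}\label{lem:levels}
For $q\in\CC$ the sets $P_n$ are finite, and
\[
\ell_+(q)=\liminf_{n\to\f}\ka_{j_n},\qquad
L_+(q)=\limsup_{n\to\f}\ \max_{\bw\in P_n}\,(b^{(n)}\wedge\bw^\f)\,\eta^*(\bw).
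\]
\end{lemma}

\begin{proof}
Let $\bu$ be an admissible prefix of $\al(q)$. Any divisor $\bv$ of $\bu$ divides $\al(q)$, because $\al(q)$ begins with $\bv^+$ and is less than $\bu^\f$. By Lemma \ref{lem:ren}(iii), $\bv_n$ is the longest divisor of $\bu$ if and only if $\bu=\Phi_{\bv_n}(\bw)$ with $\bw\in P_n$. Each such word is an admissible prefix of $\al(q)$. Since $b^{(n)}\ne1^\f$, we have $\bv_n^\f<\al(q)<\Phi_{\bv_n}(1^\f)$, so every sufficiently long $\bu$ is divisible by $\bv_n$. Thus each $P_n$ is finite, and the sets $\Phi_{\bv_n}(P_n)$ partition all but finitely many of the admissible prefixes.

Now Lemmas \ref{lem:pref} and \ref{lem:formula} and \eqref{eq:inv} give the formula for $L_+(q)$, and also
\[
\ell_+(q)=\liminf_{n\to\f}\min_{\bw\in P_n}E(\bw).
\]
Put $j=j_n$. By \eqref{eq:multi} it remains to show that $E(\bw)\ge\ka_j$ for $\bw\in P_n$ with $|\bw|\ge j+2$. For $j=2$ this follows from Lemmas \ref{lem:irr} and \ref{lem:key}. For $j\ge3$ we have $\bw^\f>(1^{j-1}0)^\f$, so Lemma \ref{lem:irr} gives $E(\bw)\ge|\bw|\log\varphi_{j-1}$.

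Case (I): $j\ge4$. Put $i=j-1$. Then $\varphi_i=2-\varphi_i^{-i}$ and $\varphi_i^i\ge1.83^i\ge i+3$. Bernoulli's inequality gives
\[
(\varphi_i/2)^{i+3}\ge1-\frac{i+3}{2\varphi_i^i}\ge\frac12.
\]
Hence $\varphi_{j-1}^{j+2}\ge2^{j+1}>\varphi_j^{j+1}$.

Case (II): $j=3$. If $|\bw|\ge6$, we use $\varphi_2^6>16>\varphi_3^4$. Otherwise $\bw=11100$. Then $X^*(\bw^\f)$ contains every sequence whose list of run lengths is a concatenation of the lists $(1)$, $(2)$ and $(3,2)$. So $\eta^*(\bw)\ge\log x$, where $x^{-1}+x^{-2}+x^{-5}=1$. Here $x>1.7$, and $1.7^5>14>\varphi_3^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
If $q\notin\U$, then $\U\cap(q,r)=\emptyset$ for $r$ close to $q$. If $q\in\U\setminus\CC$, then $\ell_+(q)=L_+(q)=\f$ by Lemma \ref{lem:known}(i). So we need only consider $q\in\CC$.

(i) Since $\ka_j\nearrow\f$, Lemma \ref{lem:levels} shows that $\ell_+(q)$ is one of the listed values. A type with $\bw_n=1^{j-1}0$ for all large $n$ gives $\ka_j$, and a type with $j_n\to\f$ gives $\f$. Density follows from Lemma \ref{lem:type}(ii).

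Let $G_N$ be the set of $q\in\ov\U\setminus\{M+1\}$ such that $\al(q)$ begins with $\Phi_\bv(110)$ for some admissible $\bv$ with $|\bv|\ge N$. By Lemma \ref{lem:dist}, $\al$ is continuous on $\ov\U\setminus\{M+1\}$, so $G_N$ is open in $\ov\U$. It contains the dense set $\K$. As $\ov\U\setminus\U$ is countable, $\U\cap\bigcap_NG_N$ is residual in $\ov\U$. On this set $\ell_+\le E(110)=\ka$ by Lemma \ref{lem:formula} and \eqref{eq:inv}, so $\ell_+=\ka$.

(ii) Let $q\in\K$. For large $n$ the sequence $b^{(n)}$ begins with $11010011$. Its admissible prefixes of length at least $6$ are divisible by $10$, because $\Phi^*_{10}(1^\f)=110101\cdots$. Hence $P_n=\{110,11010\}$, and
\[
b^{(n)}\wedge(110)^\f=5,\qquad b^{(n)}\wedge(11010)^\f=6.
\]
The subshift $X^*((11010)^\f)$ is defined by forbidding $111$, $11011$ and their reflections. So all runs have length $1$ or $2$, and the possible distances between the starting points of successive runs of length $2$ are $2,4,5,6,\ldots$. Its entropy is therefore $\log x$, where $x^{-2}+\sum_{i\ge4}x^{-i}=1$. This gives $x=\lambda$. Since $\lambda^6>1.5^6>\varphi_2^5$, Lemmas \ref{lem:irr} and \ref{lem:levels} yield
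\[
L_+(q)=\max\{5\log\varphi_2,\ 6\log\lambda\}=6\log\lambda.
\]

Let $q\in\CC\setminus\K$, and take one of the infinitely many $n$ with $\bw_n\ne10$. Let $\bw$ be the longest word in $P_n$, and let $\bu'$ be the next admissible prefix of $\al(q)$ after $\bu=\Phi_{\bv_n}(\bw)$. Since $\al(q)<(\bu')^\f<\bu^\f$, the word $\bv_n$ divides $\bu'$. By the choice of $\bw$ it is not the longest divisor, so $\bv_{n+1}$ divides $\bu'$ too. Admissible prefixes of $b^{(n+1)}$ have length at least $3$, so $|\bu'|\ge3|\bv_{n+1}|$. By Lemma \ref{lem:pref} this says that $b^{(n)}\wedge\bw^\f\ge3|\bw_n|$. Also $\bw^\f>b^{(n)}>\bw_n^\f$, so $\eta^*(\bw)\ge\eta^*(\bw_n)>0$ by Lemma \ref{lem:irr}. By Lemma \ref{lem:key},
\[
(b^{(n)}\wedge\bw^\f)\,\eta^*(\bw)\ge3E(\bw_n)\ge3\ka.
\]
Lemma \ref{lem:levels} now gives $L_+(q)\ge3\ka$.
\end{proof}

\subsection{Proof of Theorem \ref{th:4}}

Let $q\in\CC\setminus\K$, and let $n_1<n_2<\cdots$ be the indices with $\bw_n\ne10$. Put
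\[
\bs_i=\bv_{n_i+1},\qquad p_i=q_{\bs_i},\qquad d_i=n_i-n_{i-1}-1\quad(i\ge2).
\]
Then $\bv_{n_i}=g^{d_i}(\bs_{i-1})$ and $\al(p_i)\wedge\al(q)=|\bs_i|$. So $p_i\nearrow q$.

\begin{lemma}\label{lem:left}
We have $H(p,q)=\eta(\bs_i)$ for $p\in[p_{i-1},p_i)$, and
\[
\ell_-(q)=\liminf_{i\to\f}2^{-d_i}\eta^*(\bw_{n_i}),\qquad L_-(q)=\limsup_{i\to\f}E(\bw_{n_i}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:low} gives $H(p,q)\ge\eta(\bs_i)$. For the converse put $\bv=\bv_{n_i}$, and apply Lemma \ref{lem:up}(ii) on three consecutive intervals. Together with \eqref{eq:inv} and Lemmas \ref{lem:irr} and \ref{lem:key}, it gives
\[
H(p_{i-1},q_\bv)=0,\qquad H(q_\bv,p_i)\le\frac{\eta^*(\bw_{n_i})}{|\bv|}=\eta(\bs_i),\qquad H(p_i,q)\le\frac{\log2}{|\bs_i|}<\eta(\bs_i).
\]
This proves the first claim. By Lemma \ref{lem:dist}, $\log(1/(q-p_i))\sim|\bs_i|\log q$. Hence $\ell_-(q)=\liminf|\bs_{i-1}|\eta(\bs_i)$ and $L_-(q)=\limsup|\bs_i|\eta(\bs_i)$. Now use \eqref{eq:inv} and $|\bv_{n_i}|=2^{d_i}|\bs_{i-1}|$.
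\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
If $q\notin\ov\U\setminus\K$, then $\U\cap(p,q)=\emptyset$ for $p$ close to $q$, so $L_-(q)=0$. If $q\in\ov\U\setminus\CC$, then $\ell_-(q)=L_-(q)=\f$ by Lemma \ref{lem:known}(i); an example is $q=M+1$. The remaining bases are covered by Lemma \ref{lem:left}.

(i) Lemmas \ref{lem:key} and \ref{lem:left} give $L_-(q)\ge\ka$, with equality if $\bw_n=110$ for all large $n$.

(ii) Lemma \ref{lem:left} gives $\ell_-(q)\le\log2$ on $\CC\setminus\K$. Lemmas \ref{lem:known}(iii) and \ref{lem:exact}, applied with $M=1$ and $p=q'$, show that the numbers $\eta^*(\bw)$ are dense in $[0,\log2]$. By \eqref{eq:inv}, those exceeding $\frac12\log2$ come from irreducible words. Hence the numbers $2^{-d}\eta^*(\bw)$, with $d\ge0$ and $\bw\ne10$ irreducible, are dense in $[0,\log2]$. By Lemma \ref{lem:type}(ii) we can choose a type for which $2^{-d_i}\eta^*(\bw_{n_i})$ converges to any given point of this interval.

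(iii) In the construction of Lemma \ref{lem:type}(ii), start from $\bo$, take $\bw_{n_i}=110$ for all $i$, and choose the $d_i$ inductively. Once $\bs_{i-1}$ is known, put $\de_i=q_{g(\bs_{i-1})}-p_{i-1}$, and take $d_i$ so large that $2^{-d_i}\le\psi(\de_i)\log p_{i-1}$. The resulting base $q\in\CC\setminus\K$ satisfies $q\ge q_{g(\bs_{i-1})}$. So $q-\de_i\ge p_{i-1}$, and $\de_i\to0$. By \eqref{eq:DAH} and Lemma \ref{lem:left},
\[
D(q-\de_i,q)\le\frac{\eta(\bs_i)}{\log p_{i-1}}\le\frac{2^{-d_i}}{\log p_{i-1}}\le\psi(\de_i).\qedhere
\]
\end{proof}

\end{document}
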